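\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\EX}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma_{\!\alpha}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\begin{document}

\title{The whole clustering spectrum of sparse networks with infinite-mean fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse random graphs with independent edges can be strongly clustered if the node fitness has infinite mean. Catanzaro, van der Hofstad and Garlaschelli computed the annealed clustering function of such a model at degrees of order $\sqrt n$, and conjectured that it also describes a single realization. We prove this conjecture, with vanishing relative error, simultaneously for all degrees from $2$ to $n-1$. For general regularly varying fitness and general sparse scaling, we find the necessary and sufficient condition for this uniform law. For Pareto and stable fitness, the largest relative error is of exact order $1/\log n$, and we identify its limit distribution. We also determine how fast the average local clustering approaches its limit, and find a transition at tail exponent $\alpha=2/3$. Finally, we characterize the fitness distributions that produce clustering: an infinite mean is necessary, but not sufficient.
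\end{abstract}

\maketitle

\paragraph*{Introduction: annealed versus empirical clustering.}
Real networks tend to be both sparse and locally clustered, a combination often attributed to a latent geometry~\cite{Krioukov}. In geometry-free fitness models~\cite{BP} with degree exponent $\tau\in(2,3)$, the average local clustering vanishes as $n^{2-\tau}\log n$, slowly when $\tau$ is near $2$~\cite{CB,HJLS}. Its dependence on the degree was computed in~\cite{SHLJ}. For the erased configuration model with the same exponents, convergence in probability at one degree $k=k_n$ at a time was obtained in~\cite{HLS}.

An infinite-mean fitness changes the picture. It arises in the Multi-Scale Model of~\cite{GLG}, whose degrees, wedges and triangles were analysed in~\cite{AGHL}. For a closely related model, connectivity and the largest degrees have recently been expressed through the Poisson process of extreme weights~\cite{AAHM}. The work closest to ours is that of Catanzaro, van der Hofstad and Garlaschelli~\cite{CHG}. Their main theorem gives the limit of the \emph{annealed} clustering function, a ratio of expectations, for Pareto weights, one scaling of the link density, and degrees $k=a\sqrt n$ with $a$ fixed. They conjecture, and support by simulation, that the \emph{empirical} clustering function of one realization has the same behaviour.

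There are obstacles at both ends of the spectrum. The number of nodes of a given small degree fluctuates macroscopically. Beyond $\sqrt n$, a degree is typically held by at most one node, so there is nothing to average over. In this Letter we prove the conjecture on the whole spectrum, determine exactly when it holds for more general weights, and find the size of the error. Formal statements and proofs are in the Supplementary Information (SI).

\paragraph*{The Multi-Scale Model (MSM).}
The nodes $v\in[n]$ carry i.i.d.\ positive weights $W_v$ with law $F$ and tail $\bar F(w)=\prob(W>w)$. Given the weights, links are independent and have the Norros--Reittu~\cite{NR} probabilities
\begin{equation}
p_{uv}=g(\delta_nW_uW_v),\qquad g(x)=1-\e^{-x}.
\end{equation}
Except in Theorem~\ref{thm:general}, we assume that
\begin{equation}\label{A}
\bar F\text{ is regularly varying with index }-\alpha\in(-1,0),\qquad \delta_n\to0,\qquad s_n\equiv n\bar F(\delta_n^{-1/2})\to\infty .
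\end{equation}
The second condition says that the link density vanishes. The third says that the core of nodes with weight above $\delta_n^{-1/2}$ grows. We write $d_n$ for the expected degree and $\lambda_n=n\bar F(1/\delta_n)$ for the expected number of weights above $1/\delta_n$.

By the \emph{standard MSM} we mean $\delta_n=n^{-1/\alpha}$, with weights that are either Pareto, $\bar F(w)=w^{-\alpha}$ for $w\ge1$, or one-sided stable, $\EX[\e^{-sW}]=\e^{-\Ga s^\alpha}$. Here and below $\Ga=\Gamma(1-\alpha)$. In the standard MSM, $s_n\sim\sqrt n$.

\paragraph*{The Local Clustering Coefficient.}
Let $D_v$ be the degree of $v$ and $\Delta_v$ the number of triangles containing $v$. For $D_v\ge2$ put $C_v=\Delta_v/\binom{D_v}{2}$. If $N_k$ nodes have degree $k$, the empirical and annealed clustering functions are
\begin{equation}
C(k)=\frac1{N_k}\sum_{v\colon D_v=k}C_v,\qquad
\bar C_n(k)=\frac1{\EX[N_k]}\EX\Big[\sum_{v\colon D_v=k}C_v\Big].
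\end{equation}
Maxima involving $C(k)$ run over all $k\ge2$ with $N_k>0$.

\paragraph*{Clustering Function.}
Let $\mu(\dd x)=\alpha x^{-1-\alpha}\dd x$ on $(0,\infty)$. The profile found in~\cite{CHG} is
\begin{equation}\label{profile}
\bar C(a)=\frac1{a^2}\iint g(bx)g(by)g(xy)\,\mu(\dd x)\mu(\dd y),\qquad a=\Ga b^\alpha,
\end{equation}
and the theorem proved there is that $\bar C_n(a\sqrt n)\to\bar C(a)$. Our main result (Theorems~\ref{thm:annealed} and~\ref{thm:empirical}) is that, whenever $\bar F(w)\sim w^{-\alpha}$ and~\eqref{A} holds,
\begin{equation}\label{main}
\max_{2\le k\le n-1}\Big|\frac{\bar C_n(k)}{\bar C(k/s_n)}-1\Big|\to0
\qquad\text{and}\qquad
\max_k\Big|\frac{C(k)}{\bar C(k/s_n)}-1\Big|\convp0 .
\end{equation}
The error is relative, so the statement is informative also for the largest hubs, whose clustering in the standard MSM is only of order $(\log n)/n$. Under~\eqref{A} alone, we prove that
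\begin{equation}\label{iff}
\mathcal R_n\equiv\max_k\Big|\frac{C(k)}{\bar C_n(k)}-1\Big|\convp0
\qquad\text{if and only if}\qquad d_n+\frac1{\lambda_n}\to\infty .
\end{equation}
This condition holds for every sequence $\delta_n$ allowed by~\eqref{A} exactly when $\EX[W^\alpha]=\infty$.

The idea is as follows. Given the weight and degree of $v$, its neighbours have i.i.d.\ weights, so $C_v$ is a $U$-statistic. For a hub, the exponent in the resulting concentration bound is at least proportional to its rank among the weights. The failure probabilities are therefore summable over the hubs, and only the few heaviest nodes need the condition in~\eqref{iff}. Small degrees are handled by a switching argument that requires no information on $N_k$.

\paragraph*{Hub and Leaf Behaviour.}
In the standard MSM, the largest error in~\eqref{iff} comes from the largest hubs. Let $y_1>y_2>\cdots$ be the points of a Poisson process with intensity $\mu$, which is the limit of the rescaled weights $\delta_nW_v$. Put $J(y,y')=\EX[g(yW)g(y'W)]$ and
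\begin{equation}\label{xi}
\xi_j=\lim_{\eps\downarrow0}\Big[\sum_{i\ne j\colon y_i>\eps}J(y_j,y_i)-\int_\eps^\infty J(y_j,y)\,\mu(\dd y)\Big].
\end{equation}
Theorem~\ref{thm:rate} states that
\begin{equation}\label{rate}
(\log n)\,\mathcal R_n\convd\frac2{\Ga}\sup_{j\ge1}|\xi_j|,
\end{equation}
and that the limit is almost surely positive and finite. So $1/\log n$ is the exact rate in the conjecture. Intuitively, the $j$th hub lies in about $\frac12\Ga n\log n$ triangles, of which about $nJ(y_j,y_i)$ also contain the $i$th hub. Leaves are much more accurate: for $k$ up to a small power of $n$, $1-C(k)$ is polynomially small.

\paragraph*{Average Clustering Coefficient.}
Let $N_{\ge2}$ be the number of nodes of degree at least $2$, and let $Z_n=\sum_{v\colon D_v\ge2}(1-C_v)$. The average local clustering is $C_{\ge2}=1-Z_n/N_{\ge2}$ if the other nodes are left out, and $C_{\rm all}=(N_{\ge2}-Z_n)/n$ if they count as zero. The limits $1$ and $1-r_{0/1}$, where $r_{0/1}$ is the random limiting fraction of nodes of degree $0$ or $1$, were identified in~\cite{CHG} by extending the profile~\eqref{profile} down to bounded degrees. We prove these limits and find the leading correction.

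Given $(y_j)$ and an independent weight $W$, let $D_\infty$ be a sum of independent Bernoulli variables with means $g(Wy_j)$. Then $r_{0/1}=\prob(D_\infty\le1\mid(y_j))$. Theorem~\ref{thm:average} states that $Z_n/z_n\convd\mathcal Z$ in the standard MSM, where
\begin{equation}\label{three}
(z_n,\mathcal Z)=
\begin{cases}
\Big(\sqrt n,\ \ \dfrac49\,\Gamma\big(1+\tfrac\alpha2\big)\dfrac{\Gamma(1-3\alpha/2)^2}{\Gamma(1-\alpha)^2}\Big), & \alpha<2/3,\\[3mm]
\Big(\sqrt n\log^2n,\ \ \dfrac1{6\,\Gamma(1/3)}\Big), & \alpha=2/3,\\[3mm]
\Big(n^{2-1/\alpha}\log n,\ \ \alpha\Ga\EX\Big[\dfrac{W^2}{(D_\infty+1)(D_\infty+2)}\Bigm|(y_j)\Big]\Big), & \alpha>2/3 .
\end{cases}
\end{equation}
In particular, $1-C_{\ge2}$ is of exact order $z_n/n$.

\paragraph*{Lack of Self-Averaging.}
The fractions $N_k/n$ stay random in the limit~\cite{CHG}, yet by~\eqref{main} the clustering function is deterministic to leading order. Randomness enters the corrections in two ways. The first is through the hubs, as in~\eqref{rate}. The second is through $Z_n$. For $\alpha<2/3$ this sum is dominated by nodes of degree of order $\sqrt n$, and it self-averages. For $\alpha>2/3$ it is dominated by nodes of bounded degree, and $\mathcal Z$ is a nondegenerate random variable.

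\paragraph*{Concluding Remarks.}
The annealed computation of~\cite{CHG} thus describes a single network at every degree. One may also ask which property of the weights creates the clustering. Theorem~\ref{thm:general} answers this for arbitrary $F$, at the scaling where typical degrees are of order one, in terms of the truncated mean $M(x)=\EX[\min(W,x)]$. If $M(\sqrt x)/M(x)\to0$, then $Z_n/n\to0$, as in the MSM. If $M(\sqrt x)/M(x)\to1$, then the average clustering vanishes. The second case contains all finite-mean laws, but also the infinite-mean tail $\bar F(w)\sim1/(w\log w)$. Clustering without geometry therefore depends on how fast the mean diverges.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S.\Roman{section}}
\begin{center}\textbf{SUPPLEMENTARY INFORMATION}\end{center}

We write $m=n-1$ and $\delta=\delta_n$, and $A_{uv}$ for the indicator of the link $uv$. Constants $K<\infty$ and $\kappa>0$ may change from line to line. They may depend on $F$ and on parameters that are held fixed, but not on $n$, $k$ or $w$. Estimates are for $n$ large, and ``whp'' means with probability tending to one.

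\section{Neighbourhood of a Node}

The function $h(s)=\EX[g(sW)]$ is continuous and concave, and increases strictly from $0$ to $1$. For $w\in(0,\infty]$ define
\begin{equation}
q(w)=h(\delta w),\qquad \nu_w(\dd x)=\frac{g(\delta wx)}{q(w)}F(\dd x),\qquad c(w)=\iint g(\delta xy)\,\nu_w(\dd x)\nu_w(\dd y).
\end{equation}
Put $Q_v=q(W_v)$, and define $\phi$ on $(0,1]$ by $\phi(q(w))=c(w)$. Note that $\phi(1)=d_n/m$. We also use
\begin{equation}\label{t}
t(w)=q(w)^2c(w)=\EX[g(\delta wW_1)g(\delta wW_2)g(\delta W_1W_2)].
\end{equation}
The formula for $c(w)$ goes back to~\cite{BP}, and its monotonicity for power-law weights to~\cite{HJLS}.

\begin{lemma}[Neighbourhoods]\label{lem:nbhd}
Let $F$ and $\delta$ be arbitrary, and let $2\le k\le m$.
\begin{enumerate}
\item[(i)] Given $W_1=w$, $D_1$ is $\operatorname{Bin}(m,q(w))$. Given also $D_1=k$, the neighbours of node $1$ have i.i.d.\ weights with law $\nu_w$, and neighbours of weights $x,y$ are linked independently with probability $g(\delta xy)$.
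\item[(ii)] $\phi(u)$ is nonincreasing and $u^2\phi(u)$ is nondecreasing. Hence $|\log\phi(u)-\log\phi(u')|\le2|\log(u/u')|$.
\item[(iii)] Given $W_1=w$ and $D_1=k$, the variable $C_1$ has mean $c(w)$ and variance at most $3/k$. For $0<\eps\le1$, the conditional probability that $|C_1/c(w)-1|>\eps$ is at most $2\e^{-\eps^2kc(w)/9}$.
\item[(iv)] The law of $Q_1$ given $D_1=k$ is stochastically increasing in $k$, and $\bar C_n(k)=\EX[\phi(Q_1)\mid D_1=k]$ is nonincreasing in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $W_1$, the pairs $(W_u,A_{1u})$, $u\neq1$, are i.i.d. Given all weights, the remaining links are independent of the $A_{1u}$.

(ii) Since $zg'(z)/g(z)=z/(\e^z-1)$ decreases, the ratio $g(\delta w'x)/g(\delta wx)$ decreases in $x$ when $w'>w$. So $\nu_{w'}$ is stochastically smaller than $\nu_w$, and $c(w')\le c(w)$. By~\eqref{t}, $t$ increases.

(iii) We use Hoeffding's averaging argument~\cite{Hoeffding}. Fix $\lfloor k/2\rfloor\ge k/3$ disjoint pairs of neighbours. Their link indicators are i.i.d.\ Bernoulli with mean $c(w)$. Averaging their empirical mean over all choices of pairs gives $C_1$. By Jensen's inequality, the variance and the moment generating function of $C_1$ are at most those of this empirical mean. The Chernoff bound now applies.

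(iv) The ratio of the binomial likelihoods of $k+1$ and $k$ is proportional to $Q_1/(1-Q_1)$, which increases in $Q_1$. Exchangeability gives $\bar C_n(k)=\EX[C_1\mid D_1=k]$, and the claim follows from (ii) and (iii).
\end{proof}

From now on we assume~\eqref{A}. Potter's bounds~\cite[Theorem 1.5.6]{BGT} give, for fixed $\eps,x_0>0$,
\begin{equation}\label{potter}
\bar F(x)\le K(y/x)^{\alpha+\eps}\bar F(y)\quad(0<x\le y),\qquad
\bar F(y)\le K(x/y)^{\alpha/2}\bar F(x)\quad(x_0\le x\le y).
\end{equation}
Integrating the first bound yields
\begin{equation}\label{trunc}
\EX[\min(W/x,1)^p]\le K\bar F(x)\qquad(p>\alpha,\ x>0).
\end{equation}
With $p=1$, this shows that $h(s)\asymp\bar F(1/s)$ on $(0,\infty)$. Karamata's Tauberian theorem and the monotone density theorem~\cite[Corollary 8.1.7, Theorem 1.7.2b]{BGT} give $h(s)\sim\Ga\bar F(1/s)$ and $h'(s)\sim\alpha h(s)/s$ as $s\to0$. The second bound in~\eqref{potter} implies, for fixed $B$,
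\begin{equation}\label{qbound}
q(w)\le K(w/w')^{\alpha/2}q(w')\quad(w\le w'\le B/\delta),\qquad
mq(w)\le Ks_n(\sqrt\delta\,w)^{\alpha/2}\quad(w\le\delta^{-1/2}).
\end{equation}

\section{Annealed Clustering Function}

\begin{theorem}\label{thm:annealed}
Assume~\eqref{A}. Then $\bar C_n(k)/\phi(k/m)\to1$ uniformly in $2\le k\le m$. Moreover, $\bar C_n(k)/\bar C(k/s_n)\to1$ uniformly in $2\le k\le As_n$ for every fixed $A$. If $\bar F(w)\sim w^{-\alpha}$, the latter convergence is uniform in $2\le k\le m$.
\end{theorem}

\begin{lemma}[Bounded reduced degree]\label{lem:bulk}
For fixed $b>0$, $c(b/\sqrt\delta)\to\bar C(\Ga b^\alpha)$. Moreover, $\phi(as_n/m)/\bar C(a)\to1$ uniformly in $0<a\le A$.
\end{lemma}

\begin{proof}
Let $w=b/\sqrt\delta$ and $a=\Ga b^\alpha$. Then $mq(w)/s_n\to a$. By regular variation, the law of $\sqrt\delta X$ with $X\sim\nu_w$ converges vaguely on $(0,\infty)$ to $a^{-1}g(bx)\mu(\dd x)$. This is a probability measure, because $\int g(bx)\mu(\dd x)=\Ga b^\alpha$. So the convergence is weak, and $c(w)\to\bar C(a)$. Lemma~\ref{lem:nbhd}(ii) then gives $\phi(as_n/m)\to\bar C(a)$.

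Rescaling~\eqref{profile} gives $\bar C(a)=\EX[g(XY/b^2)]$, where $X,Y$ are i.i.d.\ with law $g(x)\mu(\dd x)/\Ga$. Hence $\bar C$ is continuous and positive, and $\bar C(0+)=1$. As $\phi\le1$ is monotone, the convergence is uniform on $(0,A]$.
\end{proof}

In particular, $\bar C$ inherits the properties in Lemma~\ref{lem:nbhd}(ii).

\begin{lemma}[The degree determines the weight]\label{lem:post}
Fix $\eta,\eps\in(0,1)$ and put $\rho=mQ_1/k$. Uniformly in $\eta s_n\le k\le m$,
\begin{equation}\label{post}
\EX\big[(1+\rho^{-2})\one\{|\rho-1|>\eps\}\bigm|D_1=k\big]\le\e^{-\kappa k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=k/m$. Conditioning on $D_1=k$ tilts the law of $Q_1$ by
\[
L=\rho^k\Big(\frac{1-Q_1}{1-u}\Big)^{m-k},
\]
where the second factor is $1$ if $k=m$. That factor is at most $\e^{k(1-\rho)}$, so $L\le\e^{-kI(\rho)}$ with $I(\rho)=\rho-1-\log\rho$. If $|\rho-1|>\eps$, then $I(\rho)\ge\eps^2/6$. Also $\e^{-5I(\rho)}\le\min(1,\e^5\rho^5)$. Thus, for $k\ge10$ and $|\rho-1|>\eps$,
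\[
(1+\rho^{-2})L\le2\e^5\,\e^{-k\eps^2/12}\min(1,\rho)^3 .
\]
Put $\eps'=\eps^2/48$ and define $w_1$ by $q(w_1)=(1-\eps')u$. By concavity of $q$, we have $1-\eps'\le\rho\le1$ when $w_1<W_1\le(1+\eps')w_1$. There $L\ge\rho^k\ge\e^{-k\eps^2/24}$. So the left side of~\eqref{post} is at most
\begin{equation}\label{postbound}
2\e^5\,\e^{-k\eps^2/24}\,\frac{\EX[\min(1,\rho)^3]}{\prob(w_1<W\le(1+\eps')w_1)} .
\end{equation}
This bound holds for all $k\ge10$ and all $\eps\in(0,1)$.

For $k\ge\eta s_n$, \eqref{qbound} gives $w_1\ge\kappa\delta^{-1/2}\to\infty$, so the denominator is at least $\kappa\bar F(w_1)$. Since $\delta w_1\le h^{-1}(1-\eps')$, \eqref{qbound} also gives $\min(1,\rho)^3\le K\min(1,W_1/w_1)^{3\alpha/2}$. By~\eqref{trunc}, the numerator is at most $K\bar F(w_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
By Lemma~\ref{lem:nbhd}(ii), $|\phi(Q_1)/\phi(k/m)-1|\le|\rho^{-2}-1|$. Lemma~\ref{lem:post} therefore gives $\bar C_n(k)/\phi(k/m)\to1$ uniformly in $k\ge\eta s_n$. For smaller $k$, monotonicity places both $\bar C_n(k)$ and $\phi(k/m)$ in $[\bar C(\eta)-o(1),1]$. Letting $\eta\downarrow0$ proves the first claim. The second follows from Lemma~\ref{lem:bulk}, and the third from Lemma~\ref{lem:hub} below.
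\end{proof}

\section{Asymptotics of the Clustering Function}

For sharp rates we use the following condition, for some $\eta\in(0,1-\alpha)$:
\begin{equation}\label{R}
\delta=n^{-1/\alpha},\qquad \bar F(w)=w^{-\alpha}(1+O(w^{-\eta}))\ \text{ as }w\to\infty,\qquad \EX[1/W]<\infty .
\end{equation}
Pareto weights satisfy it. So do stable weights, for which $\bar F(w)=w^{-\alpha}+O(w^{-2\alpha})$~\cite[Section XVII.6]{Feller} and $\EX[1/W]=\int_0^\infty\e^{-\Ga s^\alpha}\dd s$.

Let $T(b)$ be the double integral in~\eqref{profile}. Since $g(by)g(xy)=g(by)+g(xy)-g((b+x)y)$, the $y$-integral is explicit. Substituting $x=bz$, we get
\begin{equation}\label{T}
T(b)=\alpha\Ga\int_0^\infty g(b^2z)\psi(z)\frac{\dd z}z,\qquad \psi(z)=\frac{1+z^\alpha-(1+z)^\alpha}{z^\alpha}.
\end{equation}
Here $\max(0,1-z^{1-\alpha})\le\psi(z)\le\min(1,z^{-\alpha})$. Hence $T(b)=2\alpha\Ga\log b+O(1)$ for $b\ge1$, which is the hub asymptotics $\bar C(a)\sim2\Ga a^{-2}\log a$ of~\cite{CHG}. For $b\le1$ we have $T(b)\asymp b^{2\alpha}$. Differentiating~\eqref{T} gives
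\begin{equation}\label{Tprime}
0\le bT'(b)\le\min(2T(b),2\alpha\Ga),\qquad\text{so that}\qquad \frac{bT'(b)}{T(b)}\le\frac K{1+\log_+b}.
\end{equation}

\begin{lemma}[Hubs]\label{lem:hub}
If $\bar F(w)\sim w^{-\alpha}$, then $\phi(k/m)/\bar C(k/s_n)\to1$ uniformly in $2\le k\le m$. Under~\eqref{R}, $\phi(k/m)/\bar C(k/\sqrt n)=1+O(1/\log n)$ uniformly in $k$.
\end{lemma}

\begin{proof}
Choose $w$ with $q(w)=k/m$. Put $b=\sqrt\delta\,w$ and $a=q(w)\delta^{-\alpha/2}$, and define $b'$ by $\Ga b'^\alpha=a$. Then $a\sim k/s_n$, and under~\eqref{R} we have $a=(k/\sqrt n)(1+O(1/n))$. So it suffices to study
\[
\phi(k/m)/\bar C(a)=\delta^{-\alpha}t(w)/T(b').
\]
Let $\ell(w)=w^\alpha\bar F(w)$, which is bounded, and let $\mu_n$ be the measure with tail $x^{-\alpha}\ell(x/\sqrt\delta)$. With $G(x,y)=g(bx)g(by)g(xy)$, symmetry gives
\[
\delta^{-\alpha}t(w)-T(b)=\iint G(x,y)\,(\mu_n-\mu)(\dd x)\,(\mu_n+\mu)(\dd y).
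\]
Integrate by parts in $x$. Since $0\le x\partial_xG\le2G$ and $\int g(by)g(xy)(\mu_n+\mu)(\dd y)\le K\min(x,b)^\alpha$, we obtain
\begin{equation}\label{E}
|\delta^{-\alpha}t(w)-T(b)|\le K\int_0^\infty g(bx)\min(1,b/x)^\alpha\,\big|\ell(x/\sqrt\delta)-1\big|\,\frac{\dd x}x .
\end{equation}

Suppose first that $w\le1/\delta$, so that $b'\asymp b$. Given $\eps>0$, choose $x_0$ with $|\ell-1|\le\eps$ on $[x_0,\infty)$. For $b\ge1$, the right side of~\eqref{E} is at most $K\eps(1+\log b)+Kx_0$, with $K$ independent of $\eps$. Also $T(b')=T(b)+O(1)$. Thus the ratio tends to $1$ as $b\to\infty$, uniformly in $n$. Lemma~\ref{lem:bulk} covers bounded $b$.

Under~\eqref{R}, $|\ell(x)-1|\le Kx^{-\eta}$ for all $x>0$. The right side of~\eqref{E} is then at most $K(\delta w)^\eta\min(b^{2\alpha},1)$. Moreover $h(s)=\Ga s^\alpha(1+O(s^\eta))$, so $|\log(b'/b)|\le K(\delta w)^\eta$. By~\eqref{Tprime}, the total relative error is at most
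\[
K(\sqrt\delta\,b)^\eta/(1+\log_+b)\le K/\log n\qquad(b\le\delta^{-1/2}).
\]

Finally, if $w>1/\delta$, then
\[
0\le t(w)-t(1/\delta)\le2\EX[\e^{-W}h(\delta W)]\le K\delta^\alpha,\qquad T(b')=T(\delta^{-1/2})+O(1).
\]
As $T(\delta^{-1/2})\asymp\log(1/\delta)$, both claims extend from $w=1/\delta$ to this range.
\end{proof}

In particular, $d_n=m\phi(1)\sim\Ga\log n$ when $\bar F(w)\sim w^{-\alpha}$ and $\delta=n^{-1/\alpha}$, in agreement with~\cite{AGHL}.

\begin{lemma}[Leaves]\label{lem:leaf}
Let $\bar F(w)\sim w^{-\alpha}$ and $\delta=n^{-1/\alpha}$. Fix $w_0,\eps>0$ and put $b=\sqrt\delta\,w$. Uniformly in the stated ranges,
\begin{align}
1-c(w)&\le Kb^{2-2\alpha}\log(\e/b), && w_0\le w\le\delta^{-1/2},\label{leaf1}\\
1-c(w)&\sim\frac{2\alpha^2}{\Ga}\,b^{2-2\alpha}\log(1/b), && w_0\le w\le\delta^{-1/2+\eps}.\label{leaf2}
\end{align}
\end{lemma}

\begin{proof}
We have $q(w)^2(1-c(w))=\EX[H(W)]$, where
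\[
H(x)=g(\delta wx)\EX[g(\delta wW)\e^{-\delta xW}]=g(\delta wx)\,[h(\delta x+\delta w)-h(\delta x)].
\]
By concavity, the last bracket is at most $\min\{h(\delta w),(w/x)h(\delta x)\}$. Since $h(s)\le Ks^\alpha$,
\begin{equation}\label{H}
H(x)\le K\delta^{1+\alpha}w^2\min\{xw^{\alpha-1},\ x^\alpha,\ x^{\alpha-1}/(\delta w)\}.
\end{equation}
By the first and third bounds, the ranges $x\le w$ and $x>1/(\delta w)$ contribute $O(\delta^{1+\alpha}w^2)$ to $\EX[H(W)]$. For the middle range, integration by parts gives
\begin{equation}\label{logint}
\int_{(A,B]}x^\alpha F(\dd x)=\alpha\int_A^B\ell(x)\frac{\dd x}x+O(1).
\end{equation}
As $q(w)\asymp(\delta w)^\alpha$, this proves~\eqref{leaf1}.

For $w\log n\le x\le1/(\delta w\log n)$, we have uniformly
\[
H(x)\sim(\delta w)^2x\,h'(\delta x)\sim\alpha\Ga\delta^{1+\alpha}w^2x^\alpha .
\]
The rest of the middle range contributes $O(\delta^{1+\alpha}w^2\log\log n)$. In the range of~\eqref{leaf2}, $\log(1/b)\asymp\log n$, so $\EX[H(W)]\sim2\alpha^2\Ga\delta^{1+\alpha}w^2\log(1/b)$. Divide by $q(w)^2\sim\Ga^2(\delta w)^{2\alpha}$.
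\end{proof}

\section{Empirical Clustering Function}

Put $\gamma=(1-\alpha)/10$ and $k_0=\lfloor s_n^\gamma\rfloor$.

\begin{theorem}\label{thm:empirical}
Assume~\eqref{A}.
\begin{enumerate}
\item[(i)] $\mathcal R_n\convp0$ if and only if $d_n+1/\lambda_n\to\infty$. In that case also $\max_{v\colon D_v>k_0}|C_v/\bar C_n(D_v)-1|\convp0$.
\item[(ii)] If the maxima are restricted to degrees at most $k_n$, where $k_n=o(n)$, both convergences hold with no condition.
\item[(iii)] The condition in (i) holds for every sequence $\delta_n$ satisfying~\eqref{A} if and only if $\EX[W^\alpha]=\infty$.
\end{enumerate}
\end{theorem}

If $\bar F(w)\sim w^{-\alpha}$, then $\EX[W^\alpha]=\infty$. So Theorems~\ref{thm:annealed} and~\ref{thm:empirical} imply~\eqref{main}.

\subsection{Small degrees}

The next lemma uses a switching, in the spirit of~\cite{McKay}.

\begin{lemma}[Small degrees]\label{lem:switch}
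Whp, $1-C(k)\le s_n^{-\gamma}$ for all $2\le k\le k_0$ with $N_k>0$.
\end{lemma}

\begin{proof}
Write $X_u=\sqrt\delta\,W_u$, and call $u$ light if $X_u\le\log s_n$. The expected number of unlinked pairs of non-light nodes is at most $s_n^2\e^{-\log^2s_n}\to0$. So whp these nodes form a clique. In that case $1-C(k)\le f_k$, where $f_k$ is the fraction of nodes of degree $k$ that have a light neighbour. We set $f_k=0$ if $N_k=0$.

Let $\Sigma$ be the sum of $X_u$ over light nodes. By~\eqref{trunc}, $\EX[\Sigma]\le Ks_n\log s_n$. By~\eqref{potter} with exponent $(1+\alpha)/2=1-5\gamma$, the expected number of nodes with $X_u>s_n^{1+4\gamma}$ is at least $\kappa s_n^{\gamma+20\gamma^2}\gg k_0$. So whp there is a set $\mathcal T$ of $k_0+1$ such nodes. Condition on weights for which $\mathcal T$ exists. The probability of a graph $G$ is then proportional to $\prod_{uv\in G}(\e^{X_uX_v}-1)$.

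Fix $k\le k_0$, a node $v$ and a light node $u\ne v$. Suppose that $G$ contains $uv$ and has $D_v=k$. Then some $z\in\mathcal T\setminus\{v\}$ is not a neighbour of $v$. Take the first such $z$, and form $G'$ by replacing the link $uv$ with $zv$. This map has three properties.
\begin{itemize}
\item Since $(\e^x-1)/x$ increases, $\prob(G)/\prob(G')\le X_u/X_z\le X_us_n^{-1-4\gamma}$.
\item Only the degrees of $u$ and $z$ change, so $D_v=k$ in $G'$ and $N_k(G')\le N_k(G)+2\le3N_k(G)$.
\item Each $G'$ has at most $k$ preimages, because $z$ is one of the neighbours of $v$ in $G'$.
\end{itemize}
Therefore, conditionally on the weights,
\[
\EX\Big[\frac{A_{uv}\one\{D_v=k\}}{N_k}\Big]\le3kX_us_n^{-1-4\gamma}\,\EX\Big[\frac{\one\{D_v=k\}}{N_k}\Big].
\]
Summing over $v$, $u$ and $k$ shows that the conditional mean of $\sum_{k\le k_0}f_k$ is at most $3k_0^2s_n^{-1-4\gamma}\Sigma=O_\prob(s_n^{-2\gamma}\log s_n)$. Markov's inequality finishes the proof.
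\end{proof}

\subsection{Sufficiency, and part (ii)}

Lemma~\ref{lem:switch} and Theorem~\ref{thm:annealed} settle $k\le k_0$. It remains to show that $C_v/\phi(D_v/m)\to1$ uniformly over nodes with $D_v>k_0$. By~\eqref{qbound} and~\eqref{trunc}, the expected number of nodes of degree at least $3$ is at most
\begin{equation}\label{count}
n\EX[\min(1,mQ_1)^3]\le Kns_n^3\,\EX[\min(1,\sqrt\delta\,W)^{3\alpha/2}]\le Ks_n^4 .
\end{equation}
Fix $\eps\in(0,1/2)$, and choose $\eta\in(0,1)$ with $\bar C(2\eta)>1-\eps$.

\emph{Degrees $k_0<k\le\eta s_n$.} Apply Lemma~\ref{lem:post} at degree $\lceil\eta s_n\rceil$, and then Lemma~\ref{lem:nbhd}(iv). Given $D_1=k$, we get $mQ_1\le2\eta s_n$ outside an event of probability $\e^{-\kappa s_n}$. This implies $c(W_1)>1-\eps$, by Lemma~\ref{lem:bulk}. So Lemma~\ref{lem:nbhd}(iii) gives $\prob(C_1<1-2\eps\mid D_1=k)\le K\e^{-\kappa k_0}$. By~\eqref{count}, whp every node in this range has both $C_v$ and $\phi(D_v/m)$ in $[1-2\eps,1]$.

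\emph{Degrees $k>\eta s_n$.} Call $v$ regular if $D_v>\eta s_n$ and $|mQ_v/D_v-1|\le\eps$. By Lemma~\ref{lem:post} and~\eqref{count}, whp every node with $D_v>\eta s_n$ is regular. For a regular node, $c(W_v)/\phi(D_v/m)$ lies between $(1+\eps)^{-2}$ and $(1-\eps)^{-2}$, and $W_v\ge\kappa\delta^{-1/2}$ by~\eqref{qbound}. Call a regular node bad if $|C_v/c(W_v)-1|>\eps$. We must show that whp no node is bad.

Put $\sigma(w)=mq(w)c(w)$ and $r(w)=n\prob(W\ge w)$. By Lemma~\ref{lem:nbhd}(iii), a node of weight $w$ is bad with probability at most $2\e^{-\kappa\sigma(w)}$. Restricting the integral that defines $c(w)$ to $x\ge w$ and $y>1/(\delta w)$ gives
\[
c(w)\ge\frac{g(\delta w^2)\prob(W\ge w)}{q(w)}\cdot\frac{g(1)^2\bar F(1/(\delta w))}{q(w)} .
\]
The second factor is bounded below, so
\begin{equation}\label{rank}
\sigma(w)\ge\kappa\,r(w)\qquad(w\ge\kappa\delta^{-1/2}).
\end{equation}
We also have $n\prob(r(W)\le x)\le x$. Hence the expected number of bad nodes with $r(W_v)>R$ is at most $2n\EX[\e^{-\kappa r(W)};r(W)>R]\le K\e^{-\kappa R/2}$. With probability at least $1-1/R$, no node has $r(W_v)<1/R$. The expected number of remaining nodes is at most $R$. Since $R$ is arbitrary, it suffices to prove that $\sigma(w_n)\to\infty$ whenever $r(w_n)\asymp1$. Passing to subsequences, we may assume that $\lambda_n\to\lambda\in[0,\infty]$.

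If $\lambda=0$, then $z_n\equiv1/(\delta w_n)\to\infty$. Also $\delta w_n^2\to\infty$, because $s_n\to\infty$. Fix an integer $j_0$. In~\eqref{t}, keep only the disjoint events $\{2^jz_n<W_1\le2^{j+1}z_n,\ W_2>2^{-j}w_n\}$ with $0\le j<j_0$. On each of them, all three arguments of $g$ are at least $1$. Each has probability asymptotic to $(1-2^{-\alpha})\bar F(z_n)\bar F(w_n)$. Since $q(w_n)\le K\bar F(z_n)$ and $\sigma=mt/q$, we get $\liminf\sigma(w_n)\ge\kappa j_0$, with $\kappa$ independent of $j_0$. So $\sigma(w_n)\to\infty$.

If $\lambda>0$, then $\delta w_n\ge\kappa$ by~\eqref{potter}, and so $q(w_n)\ge\kappa$. Thus $\sigma(w_n)\ge mq(w_n)\phi(1)\ge\kappa d_n$, which diverges under the condition in (i). This proves sufficiency. Without that condition, a regular node of weight $w_n$ has degree at least $\kappa n$, so it does not appear in (ii). This proves (ii). \qed

\subsection{Necessity}

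Suppose that $d_n$ and $1/\lambda_n$ are bounded along a subsequence, and work along it. Since $d_n\ge m\bar F(1)h(\delta)\ge\kappa\lambda_n$, we have $\lambda_n\asymp1$. Two events then hold whp. First, $\max_v|D_v/m-Q_v|\le0.05$, by Hoeffding's inequality. Second, the nodes with $Q_v\ge0.8$ form a clique, because their weights are at least $\kappa/\delta$ and their expected number is bounded.

Fix an integer $j_0$. With probability bounded away from zero, at least $j_0+1$ nodes have $Q_u\ge0.95$, and hence $D_u\ge0.9m$. Every node $v$ with $D_v\ge0.9m$ is then linked to at least $j_0$ of them, and shares at least $0.7m$ neighbours with each. Thus $2\Delta_v\ge0.7j_0m$, and $C(k)\ge0.7j_0/m$ for every occupied degree $k\ge0.9m$. For these $k$, Theorem~\ref{thm:annealed} and Lemma~\ref{lem:nbhd}(ii) give $\bar C_n(k)\le2\phi(1)=2d_n/m$. If $j_0$ is large, then $\mathcal R_n\ge1$ with probability bounded away from zero. \qed

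\subsection{Part (iii)}

For each $w$, $h(\delta w)/\bar F(1/\delta)\to\Ga w^\alpha$. If $\EX[W^\alpha]=\infty$, Fatou's lemma applied to $d_n=m\EX[h(\delta W)]$ gives $d_n/\lambda_n\to\infty$. Hence $d_n+1/\lambda_n\ge2\sqrt{d_n/\lambda_n}\to\infty$.

Now let $\EX[W^\alpha]<\infty$. We claim that $\liminf_{x\to\infty}\prob(W_1W_2>x)/\bar F(x)<\infty$. Results of this type are due to Rudin and to Foss and Korshunov~\cite{RFK}; we include a short proof along their lines. Put $V=\max(W,1)$ and $I_0=\EX[V^\alpha]$. Suppose that $\prob(W_1W_2>x)\ge B\bar F(x)$ for all $x\ge x_0>1$. Choose $\eps$ with $x_0^\eps=2$. For $A\ge1$, the function $f(x)=x^\alpha\min(x^\eps,A)$ is increasing and submultiplicative on $[1,\infty)$. As $A$ grows, $\EX[f(V)]$ increases continuously from $I_0$ to $\infty$, so we can arrange that it equals $4I_0$. Then
\[
16I_0^2\ge\EX[f(V_1V_2)]\ge B\int_{x_0}^\infty f'(x)\bar F(x)\,\dd x=B\big(4I_0-\EX[f(\min(V,x_0))]\big)\ge2BI_0 .
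\]
So $B\le8I_0$, which proves the claim.

Take $x_j\to\infty$ along which the ratio is bounded. Choose $\delta_n$ such that $\lambda_n\to1$ and $\delta_n=1/x_j$ for $n=\lceil1/\bar F(x_j)\rceil$. Then~\eqref{A} holds, and $d_n\le Kn\prob(W_1W_2>1/\delta_n)$ is bounded along these $n$. \qed

\section{Fluctuations of the Clustering Function}

\begin{theorem}\label{thm:rate}
Assume~\eqref{R}. Then~\eqref{rate} holds, and its limit lies in $(0,\infty)$ almost surely. Moreover, $\bar C_n(k)/\bar C(k/\sqrt n)=1+O(1/\log n)$ uniformly in $2\le k\le m$.
\end{theorem}

The variables $\xi_j$ are well defined. For fixed $y$, $J(y,y')\le h(y')\le\min(1,Ky'^\alpha)$ is square integrable under $\mu(\dd y')$. So the compensated Poisson integral of $J(y,\cdot)$ converges almost surely and in $L^2$. It is infinitely divisible with infinite L\'evy measure, and therefore has no atoms~\cite[Theorem 27.4]{Sato}. By Mecke's formula, almost surely every $\xi_j$ exists and is nonzero.

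\begin{proof}
\emph{Step 1: the annealed function.} Use~\eqref{postbound} with $\eps=\log^{-2}n$ and $k\ge n^{1/4}$. Here $w_1^\alpha\ge\kappa n^{1/4}$. Also $w_1\le K/(\delta\eps')$, because $\eps'\le1-q(w_1)\le\EX[1/W]/(\delta w_1)$. By~\eqref{R}, the denominator in~\eqref{postbound} is at least $\kappa\eps'w_1^{-\alpha}\ge n^{-2}$. Hence
\begin{equation}\label{fine}
\bar C_n(k)/\phi(k/m)=1+O(\log^{-2}n).
\end{equation}
By~\eqref{leaf1}, $1-\phi(\lceil n^{1/4}\rceil/m)\le n^{-\kappa}$, so monotonicity extends~\eqref{fine} to all $k\ge2$. With Lemma~\ref{lem:hub}, this proves the last claim of the theorem.

\emph{Step 2: all but the heavy nodes.} By Lemma~\ref{lem:switch}, degrees $k\le k_0$ contribute $o(1)$ to $(\log n)\mathcal R_n$ whp. By Bernstein's inequality, whp
\begin{equation}\label{deg}
|D_v-mQ_v|\le\sqrt{mQ_v}\,\log n+\log^2n\qquad\text{for all }v .
\end{equation}
From now on we only consider nodes with $D_v>k_0$ that satisfy~\eqref{deg}. For them, $\bar C_n(D_v)=c(W_v)(1+O(\log^{-2}n))$. So it suffices to study
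\[
\Theta_v=(\log n)\big(C_v/c(W_v)-1\big).
\]
If $W_v^\alpha\le n^{3/4}$, then $k_0<D_v\le Kn^{3/4}$, and Lemma~\ref{lem:hub} gives $D_vc(W_v)\ge n^\kappa$. By Lemma~\ref{lem:nbhd}(iii) and a union bound, whp $|\Theta_v|\le1/\log n$ for all such nodes.

\emph{Step 3: linearization.} Condition on $W_v=w$ and $D_v=k$, where $w^\alpha>n^{3/4}$. Put $\bar r=1+nw^{-\alpha}$. Then $k\asymp n/\bar r$ and, by Lemma~\ref{lem:hub}, $kc(w)\asymp\bar r\log n$. Let
\[
f_w(x)=\int g(\delta xy)\,\nu_w(\dd y)=\frac{J(\delta w,\delta x)}{q(w)},\qquad S_v=\sum_{u\ne v}A_{uv}\big(f_w(W_u)-c(w)\big).
\]
The Hoeffding decomposition~\cite{Hoeffding} reads $C_v-c(w)=2S_v/k+R_v$. Here $R_v$ is the average, over pairs $u,u'$ of neighbours, of $A_{uu'}-f_w(W_u)-f_w(W_{u'})+c(w)$. These terms are centred and uncorrelated, with variance at most $c(w)$. By Chebyshev's inequality, $|R_v|>c(w)/\log^2n$ has probability at most $K(\log n)^3/n$. The expected number of nodes in this step is $O(n^{1/4})$. So whp all of them satisfy
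\begin{equation}\label{lin}
\Theta_v=\frac{2S_v\log n}{D_vc(W_v)}+O(1/\log n).
\end{equation}

Put $w'=\min(w,1/\delta)$. Then $f_w(x)\le\min(1,q(x)/q(w))\le K\min(1,x/w')^\alpha$. By~\eqref{trunc}, the conditional variance of $S_v$ is at most $Kn\bar F(w')\le K\bar r$. For fixed $x>0$, Bernstein's inequality therefore bounds the probability of $|S_v|>x\bar r$ by $2\e^{-\kappa\bar r}$. The expected number of nodes with $\bar r\le y$ is at most $Ky$. Summing as after~\eqref{rank}, and including the nodes of Step 2, we obtain for every $x>0$
\begin{equation}\label{tail}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\prob\Big(\max_{v\colon\delta W_v\le\eps}|\Theta_v|>x\Big)=0 .
\end{equation}

\emph{Step 4: the largest hubs.} The point process of the $\delta W_v$ converges in distribution on $(0,\infty]$ to that of the $y_j$~\cite{Resnick}. Fix $\eps>0$. The expected number of nodes with $y=\delta W_v>\eps$ is bounded. For each of them, Lemma~\ref{lem:hub} gives $D_vc(W_v)\sim\Ga(\log n)/h(y)$. So~\eqref{lin} becomes
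\[
\Theta_v=(2/\Ga+o(1))\,h(y)S_v+o(1).
\]
Given $W_v=w$ alone,
\[
h(y)S_v=\sum_{u\ne v}A_{uv}\big(J(y,\delta W_u)-q(w)c(w)\big)
\]
is a sum of i.i.d.\ centred terms, and $c(w)=O((\log n)/n)$. Split the sum according to whether $\delta W_u>\zeta$, for a fixed $\zeta\in(0,\eps)$.

Whp all nodes with $\delta W_u>\zeta$ are linked to one another. So the first part equals $\sum_{u\ne v\colon\delta W_u>\zeta}J(y,\delta W_u)+o_\prob(1)$. Its mean is $\int_\zeta^\infty J(y,y')\mu(\dd y')+o(1)$. The second part has the opposite mean, and its variance is at most
\[
Kn\EX[(\delta W)^{2\alpha};\delta W\le\zeta]+2nc(w)^2\le K\zeta^\alpha+o(1).
\]
Letting $n\to\infty$ and then $\zeta\downarrow0$ gives
\begin{equation}\label{top}
\max_{v\colon\delta W_v>\eps}|\Theta_v|\convd\frac2{\Ga}\max_{j\colon y_j>\eps}|\xi_j| .
\end{equation}

The numbers $h(y_j)$ are distinct. So by~\eqref{deg}, whp no node with $\delta W_v>\eps$ shares its degree with another node, and then $C(D_v)=C_v$. Every other $C(k)$ with $k>k_0$ is an average over nodes covered by~\eqref{tail}. Thus~\eqref{tail} and~\eqref{top} show that $(\log n)\mathcal R_n$ is tight and, on letting $\eps\downarrow0$, that~\eqref{rate} holds with a finite limit. The limit is positive because $\xi_1\neq0$.
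\end{proof}

\section{Computation of the Average Clustering Coefficient}

\begin{theorem}\label{thm:average}
Let $\bar F(w)\sim w^{-\alpha}$ and $\delta=n^{-1/\alpha}$. With the notation of~\eqref{three},
\[
(N_{\ge2}/n,\ Z_n/z_n)\convd(1-r_{0/1},\ \mathcal Z).
\]
Hence $C_{\rm all}\convd1-r_{0/1}$ and $(n/z_n)(1-C_{\ge2})\convd\mathcal Z/(1-r_{0/1})$. For $\alpha>2/3$, $\mathcal Z$ is finite and has no atoms.
\end{theorem}

Let $\mathcal G_v$ be generated by the weights of the nodes other than $v$ and the links among them. The next lemma adapts the stability bound for leave-one-out estimators~\cite{LOO}.

\begin{lemma}[Leaving one node out]\label{lem:loo}
Let $Y_v\in[0,1]$ be a fixed function of the isomorphism class of the graph induced on the neighbours of $v$, and put $\Psi_v=\EX[Y_v\mid\mathcal G_v]$. Then $\EX|n^{-1}\sum_vY_v-\Psi_1|\le K\sqrt{(1+d_n)/n}$.
\end{lemma}

\begin{proof}
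Let $p=d_n/m=\prob(A_{12}=1)$. Let $Y_1',Y_2'$ be computed after deleting the link $12$. Given the weighted graph on $\{3,\dots,n\}$, they are i.i.d., with some mean $\Psi'$. For $i=1,2$ we have $\EX[Y_i'\mid\mathcal G_i]=\Psi'$ and $\EX|Y_i-Y_i'|\le p$, so $\EX|\Psi_i-\Psi'|\le p$. It follows that $|\EX[(Y_1-\Psi_1)(Y_2-\Psi_2)]|\le4p$ and $\EX|\Psi_1-\Psi_2|\le2p$. By exchangeability, $n^{-1}\sum_v(Y_v-\Psi_v)$ has second moment at most $1/n+4p$, and $\EX|n^{-1}\sum_v\Psi_v-\Psi_1|\le2p$.
\end{proof}

Take $Y_v=(1-C_v)\one\{D_v\ge2\}$, so that $Z_n=\sum_vY_v$. Define
\[
\Psi(w)=\EX[Y_1\mid\mathcal G_1,W_1=w],\qquad
V(w)=\EX\Big[\frac{m(m-1)q(w)^2}{(D_1+1)(D_1+2)}\Bigm|\mathcal G_1,W_1=w\Big].
\]
By Lemma~\ref{lem:nbhd}, $\EX[\Psi(w)]=(1-c(w))\prob(D_1\ge2\mid W_1=w)$.

\begin{lemma}[Open wedges]\label{lem:wedge}
Under the assumptions of Theorem~\ref{thm:average}, $\EX|\Psi(w)/(1-c(w))-V(w)|\to0$ uniformly in $w_0\le w\le\delta^{-1/2+\eps}$. If also $w\to\infty$, then $\EX|V(w)-1|\to0$.
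\end{lemma}

\begin{proof}
Abbreviate $q=q(w)$ and $c=c(w)$. Let $U=\sum H_{uu'}$, summed over ordered pairs of distinct nodes other than $1$, where
\[
H_{uu'}=g(\delta wW_u)g(\delta wW_{u'})(1-A_{uu'}).
\]
Then $\EX[U]=m(m-1)q^2(1-c)$, and~\eqref{leaf2} gives $\EX[H_{23}]\asymp\delta^{1+\alpha}w^2\log n$. The conditional mean of $H_{23}$ given $W_2$ is $H(W_2)$. By~\eqref{H} and~\eqref{trunc}, $\EX[H(W)^2]\le K\delta^{2+2\alpha}w^4(\delta w)^{-\alpha}$. Since $z^2\e^{-z}\le Kg(z)$, we also have $\EX[H_{23}^2]\le K\delta^2w^4d_n/m$. Therefore
\[
\frac{\Var(U)}{\EX[U]^2}\le K\,\frac{m^3\EX[H(W)^2]+m^2\EX[H_{23}^2]}{m^4\EX[H_{23}]^2}\le\frac{Kw^{-\alpha}}{\log^2n}+\frac K{n\log n}\to0 .
\]

Write $Y_1=\sum A_{1u}A_{1u'}(1-A_{uu'})/(D_1(D_1-1))$. In a nonzero term, $D_1=D'+2$, where $D'\le D_1$ counts the neighbours other than $u,u'$. Given the weights, $D'$ is independent of $A_{1u}$ and $A_{1u'}$. Hence
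\begin{equation}\label{lower}
\Psi(w)/(1-c)\ge V(w)\,U/\EX[U].
\end{equation}

For $D\sim\operatorname{Bin}(m,q)$ we have the identity
\[
\EX\Big[\frac1{(D+1)\cdots(D+j)}\Big]=\frac{\prob(\operatorname{Bin}(m+j,q)\ge j)}{(m+1)\cdots(m+j)\,q^j}.
\]
With $j=4$, it shows that $m(m-1)q^2/((D+1)(D+2))$ is bounded in $L^2$, and hence so is $V(w)$. With $j=2$, it shows that $\EX[V(w)]=\EX[\Psi(w)]/(1-c)+o(1)$, because $q\to0$. By~\eqref{lower} and Cauchy--Schwarz, the positive part of $V(w)-\Psi(w)/(1-c)$ tends to zero in $L^1$. Its mean tends to zero too, which proves the first claim. If $w\to\infty$, then $mq\to\infty$ and $D/(mq)\convp1$. The $L^2$ bound then gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
The decreasing rearrangement of $(\delta W_u)_{u\ne1}$ converges in distribution to $(y_j)$ in $\ell^1$. Indeed, any fixed number of coordinates converge~\cite{Resnick}, and $n\EX[\delta W;\delta W\le\eps]\le K\eps^{1-\alpha}$. Given $W_1=w$ and this sequence, the law of $D_1$ is that of a sum of independent Bernoulli variables. It depends $w$-Lipschitz continuously on the sequence, in total variation. Lemma~\ref{lem:loo} applied to $\one\{D_v\ge2\}$ now gives $N_{\ge2}/n\convd\prob(D_\infty\ge2\mid(y_j))=1-r_{0/1}$, which is almost surely positive.

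\emph{Case $\alpha<2/3$.} Fix $\eps\in(0,1)$ and $\beta\in(\alpha,2-2\alpha)$. By~\eqref{leaf1} and monotonicity, $1-c(w)\le K(\sqrt\delta\max(w,1))^\beta$. So by~\eqref{trunc}, the nodes with $\sqrt\delta\,W_v\le\eps$ contribute at most $K\eps^{\beta-\alpha}\sqrt n+o(\sqrt n)$ to $\EX[Z_n]$.

The expected number of other nodes is $O(\sqrt n)$, and their degrees diverge. By Lemma~\ref{lem:nbhd}(iii), replacing their $Y_v$ with $1-c(W_v)$ changes the sum by $o(\sqrt n)$ in $L^1$. The resulting sum has i.i.d.\ bounded terms and variance $O(\sqrt n)$. Its mean is given by Lemma~\ref{lem:bulk}. Letting $\eps\downarrow0$, we find
\[
Z_n/\sqrt n\convp\int_0^\infty\big(1-\bar C(\Ga b^\alpha)\big)\,\mu(\dd b).
\]
To evaluate the integral, note that~\eqref{T} gives
\[
1-\bar C(\Ga b^\alpha)=\frac\alpha{\Ga b^{2\alpha}}\int_0^\infty g(b^2z)\,\frac{(1+z)^\alpha-z^\alpha}{z^{1+\alpha}}\,\dd z .
\]
Next, $\int b^{-2\alpha}g(b^2z)\mu(\dd b)=\frac13\Gamma(1-3\alpha/2)z^{3\alpha/2}$. Finally, writing $(1+z)^\alpha-z^\alpha=\alpha\int_0^1(x+z)^{\alpha-1}\dd x$ leads to the Beta integral
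\[
\int_0^\infty z^{\alpha/2-1}\big((1+z)^\alpha-z^\alpha\big)\dd z=\frac23\,\frac{\Gamma(\alpha/2)\Gamma(1-3\alpha/2)}{\Ga}.
\]
Multiplying these factors gives the constant in~\eqref{three}.

\emph{Reduction for $\alpha\ge2/3$.} Here $\sqrt{(\log n)/n}=o(z_n/n)$. By Lemma~\ref{lem:loo}, we may replace $Z_n/n$ with $\int\Psi(w)F(\dd w)$.

\emph{Case $\alpha=2/3$.} Now $b^{2-2\alpha}=n^{-1/2}w^\alpha$. By~\eqref{leaf1} and~\eqref{logint}, weights outside $[\delta^{-\eps},\delta^{-1/2+\eps}]$ contribute at most $(K\eps+o(1))n^{-1/2}\log^2n$ in expectation. Inside this interval, Lemma~\ref{lem:wedge} allows us to replace $\Psi(w)$ with $1-c(w)$. Write $w=\delta^{-\theta}$. By~\eqref{leaf2} and~\eqref{logint}, the integral of $1-c(w)$ is asymptotic to
\[
\frac{2\alpha^3}{\Ga}\,n^{-1/2}\log^2(1/\delta)\int_\eps^{1/2-\eps}\big(\tfrac12-\theta\big)\dd\theta .
\]
Since $\log(1/\delta)=(\log n)/\alpha$, letting $\eps\downarrow0$ gives the constant $\alpha/(4\Ga)=1/(6\Gamma(1/3))$.

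\emph{Case $\alpha>2/3$.} By~\eqref{leaf1}, $(n/z_n)(1-c(w))\le K(1+w)^{2-2\alpha}$ for all $w$. This bound is $F$-integrable, because $2-2\alpha<\alpha$. So weights outside $[1/R,R]$ are negligible in $L^1$ as $R\to\infty$, uniformly in $n$. On $[1/R,R]$, \eqref{leaf2} gives uniformly
\[
(n/z_n)(1-c(w))\,m(m-1)q(w)^2\to\alpha\Ga w^2 .
\]
By Lemma~\ref{lem:wedge}, this range contributes to $Z_n/z_n$ the amount
\[
\alpha\Ga\int_{[1/R,R]}w^2\,\EX\Big[\frac1{(D_1+1)(D_1+2)}\Bigm|\mathcal G_1,W_1=w\Big]F(\dd w)+o_\prob(1).
\]
This is a continuous function on $\ell^1$ of the same sequence that determined the limit of $N_{\ge2}/n$. Letting $n\to\infty$ and then $R\to\infty$ proves the joint convergence, and Fatou's lemma gives $\EX[\mathcal Z]<\infty$. Given $(y_j)_{j\ge2}$, the point $y_1$ has a continuous law, and $\mathcal Z$ is strictly decreasing in $y_1$. So $\mathcal Z$ has no atoms.
\end{proof}

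\section{Extension to Arbitrary Weights}

We finally drop~\eqref{A}. Recall that $M(x)=\EX[\min(W,x)]$.

\begin{theorem}\label{thm:general}
Let $F$ be any law on $(0,\infty)$, let $nh(\delta_n)\asymp1$, and put $x_n=1/\delta_n$.
\begin{enumerate}
\item[(i)] $Z_n/n\convp0$ if and only if $M(\sqrt{x_n})/M(x_n)\to0$.
\item[(ii)] $C_{\rm all}\convp0$ if and only if $M(\eps\sqrt{x_n})/M(x_n)\to1$ for every $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x=x_n$, which tends to infinity. Let $\nu(\dd y)=\min(y,x)F(\dd y)/M(x)$, and put $c_*=\iint g(yy'/x)\nu(\dd y)\nu(\dd y')$. For $w$ in a compact subset of $(0,\infty)$, we have $g(\delta wy)\asymp\min(y,x)/x$ uniformly in $y$. For such $w$ it follows that $mq(w)\asymp1$, $c(w)\asymp c_*$ and $1-c(w)\asymp1-c_*$. In particular, $\prob(D_1\ge2\mid W_1=w)$ is bounded below.

The variables $Z_n/n$ and $C_{\rm all}$ lie in $[0,1]$. Their means are $\EX[(1-c(W_1));D_1\ge2]$ and $\EX[c(W_1);D_1\ge2]$. So they tend to zero in probability exactly when $c_*\to1$ and $c_*\to0$, respectively.

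Let $P(B)=\nu((0,B\sqrt x])$ for $B>0$. Comparing both weights with $B\sqrt x$ gives
\[
\e^{-B^2}P(B)^2\le1-c_*\le2P(B)+\e^{-B^2},\qquad g(B^2)(1-P(B))^2\le c_*\le2(1-P(B))+B^2 .
\]
Hence $c_*\to1$ if and only if $P(B)\to0$ for every $B$. Likewise, $c_*\to0$ if and only if $P(B)\to1$ for every $B$.

For $A\ge1$ and $y>0$, we have $\EX[W;W\le y]\le M(y)\le\EX[W;W\le Ay]+M(Ay)/A$. For large $x$, this gives
\[
P(B)\le M(B\sqrt x)/M(x)\le P(AB)+1/A .
\]
So both criteria may be stated with $M(B\sqrt x)/M(x)$ in place of $P(B)$. This proves (ii). It also proves (i), because $M(B\sqrt x)\le\max(B,1)M(\sqrt x)$ by concavity.
\end{proof}

If $M(\sqrt x)/M(x)\to1$ as $x\to\infty$, then also $M(x^{1/4})/M(x)\to1$, and (ii) applies. This covers every finite-mean law. It also covers $\bar F(w)\sim1/(w\log w)$, for which $M(x)\sim\log\log x$. For $\bar F(w)\sim1/w$ the ratio tends to $1/2$, so neither $Z_n/n$ nor $C_{\rm all}$ tends to zero. For every regularly varying tail with $\alpha<1$, (i) applies.

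\end{document}
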